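\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathbb B}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\UCP}{UCP}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

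\begin{document}

\title{TWO NON-NUCLEAR ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L07, 46L10, 46L30}
\keywords{Simultaneous similarity, nuclearity, injectivity, completely positive maps, Bures distance, representation metric}

\begin{abstract}
G. Pisier proved that commuting completely bounded homomorphisms of two $C^*$-algebras are simultaneously similar to $*$-homomorphisms if one of the algebras is nuclear, and he left the converse open. We prove the converse: simultaneous similarity fails for every pair of non-nuclear $C^*$-algebras, and their tensor product has infinite length. The same dichotomy governs the Bures metric $\beta$ and the representation metric $\gamma$ of Bhat and Mukherjee. On the unital completely positive maps from a $C^*$-algebra $\A$ to a von Neumann algebra $\B$, they define the same topology if and only if $\A$ is nuclear or $\B$ is injective. In the remaining case, with $\B$ properly infinite, $(\beta,\gamma)$ takes every value allowed by $\beta\le\sqrt2$ and $0<\gamma\le\beta\sqrt{4-\beta^2}$. The main tools are an amplification of spectral gaps to the almost Ramanujan range and an operator inequality expressing monogamy of entanglement.
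\end{abstract}

\maketitle

\section{Introduction}

A completely positive map is obtained from a representation and a vector. So there are two ways in which two such maps can have nearby dilations: the vectors may be close, or the representations may be close. Let $\phi_1,\phi_2:\A\to\B$ be unital completely positive maps between $C^*$-algebras. Their \emph{Bures distance} and their \emph{representation distance} are
\[
\beta(\phi_1,\phi_2)=\inf\|x_1-x_2\|,\qquad
\gamma(\phi_1,\phi_2)=\inf\|\sigma_1-\sigma_2\|_{cb}.
\]
The first infimum runs over Hilbert $\B$-modules with one left action $\sigma$ of $\A$ and two vectors such that $\phi_k=\langle x_k,\sigma(\cdot)x_k\rangle$. The second runs over Hilbert $\B$-modules with two left actions and one vector such that $\phi_k=\langle x,\sigma_k(\cdot)x\rangle$.

The distance $\beta$ goes back to Bures \cite{Bur} for states, and was developed for completely positive maps by Kretschmann, Schlingemann and Werner \cite{KSW} and by Bhat and Sumesh \cite{BS}. Bhat and Mukherjee \cite{BM} introduced $\gamma$ and proved that
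\begin{equation}\label{formula}
\gamma=\beta\sqrt{4-\beta^2}
\end{equation}
for injective $\B$. They asked whether this holds for von Neumann algebras. Behind \eqref{formula} lies the principle that close representations are intertwined by a module map close to the identity. For a von Neumann algebra $\B$, a module map is an operator commuting with the action of $\B'$. Thus the underlying question concerns two commuting algebras. Can a perturbation of one of them be undone without disturbing the other?

This question is older in similarity theory. By Haagerup's theorem \cite{Ha1}, a completely bounded homomorphism of a $C^*$-algebra into $\BB(H)$ is similar to a $*$-homomorphism. Pisier \cite{Pi1}, \cite{Pi2} studied when a single similarity works for two such homomorphisms, defined on $\A$ and $\B$, with commuting ranges. He related this to the length of $\A\otimes_{\max}\B$, that is, to bounded generation by the two factors. He showed in \cite{Pi2} that one similarity suffices if $\A$ is nuclear. He proved the converse when $\B$ is \emph{liberal}, which means that the spans of $n$ free Haar unitaries factor, with bounds independent of $n$, through the commutant of some representation of $\B$. He raised the question whether every non-nuclear $\B$ would do. He also left open the weaker question whether simultaneous similarity forces $\A\otimes_{\min}\B=\A\otimes_{\max}\B$.

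More recently Pisier and Roydor \cite[Theorem 13.4]{PR}, continuing \cite{Pi3}, determined the von Neumann algebras $\M$ for which every completely bounded homomorphism into $\M$, from any $C^*$-algebra, is similar within $\M$ to a $*$-homomorphism. These are the direct sums of a finite and an injective algebra. In all these results one of the two algebras is assumed, or chosen, to behave like the algebra of a free group. The recent solutions of the similarity problems of Kadison and Dixmier \cite{OA1}, \cite{OA2} address a different difficulty, since here each homomorphism is similar to a $*$-homomorphism from the outset.

We settle the problem for every pair of algebras. \emph{Simultaneous similarity holds for $(\A,\B)$ if and only if $\A$ or $\B$ is nuclear} (Theorem \ref{similarity}). This answers both of Pisier's questions. It contrasts with Kirchberg's theorem \cite{Kir} that two non-nuclear algebras can have a unique $C^*$-norm on their tensor product. For the metrics we obtain the following. \emph{If $\B$ is a von Neumann algebra, then $\beta$ and $\gamma$ define the same topology if and only if $\A$ is nuclear or $\B$ is injective} (Theorem \ref{topology}). So outside these two cases not even a qualitative form of \eqref{formula} survives.

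Both results come from one theorem. Let $\N\subseteq\BB(H)$ and $\PP\subseteq\BB(K)$ be any two properly infinite non-injective von Neumann algebras. Then there are contractions
\[
X\in\N\vt\BB(K),\qquad Y\in\BB(H)\vt\PP
\]
which are arbitrarily close to each other, and whose distance from the intersection $\N\vt\PP$ is arbitrarily close to $1$.

Section 2 collects the known facts that we need. In Section 3 we find a substitute for free generators. Every algebra as above has a corner containing two matrix algebras whose commutants make nearly the same angle as in a free product. Here we use a construction from the theory of expanders, due to Ben-Aroya and Ta-Shma \cite{BT}, Ta-Shma \cite{TaS}, and Jeronimo, Mittal, Roy and Wigderson \cite{JMRW}.

In Section 4 we attach a self-adjoint operator to such a pair of matrix algebras, and compare the operators attached to two unrelated pairs. In Section 5 we iterate this comparison. It gives an almost decreasing sequence lying alternately in $\BB(H)\vt\PP$ and $\N\vt\BB(K)$, and $Y$ and $X$ are averages of its even and odd terms.

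Section 6 treats similarity, length and derivations, and Section 7 treats the two metrics. One step in Section 7, needed only for finite range algebras, relies on the hyperreflexivity theorem of the preprint \cite{OA1}. Nothing else depends on that work. The last section contains examples and two questions that we leave open.

\section{Notation and basics of injective algebras}

All $C^*$-algebras and homomorphisms are unital, and inner products are linear in the second variable. We write $S_2(H)$ for the Hilbert space of Hilbert--Schmidt operators on $H$, and $\Ad(u)$ for the map $T\mapsto uTu^*$. The normalized trace on $M_q$ is $\tr$. States and conditional expectations are not assumed normal unless we say so. The \emph{centralizer} of a state $\varphi$ on $\N$ is the $C^*$-algebra of all $a\in\N$ such that $\varphi(ab)=\varphi(ba)$ for every $b\in\N$.

A von Neumann algebra $\N\subseteq\BB(H)$ is injective if it is the range of a conditional expectation on $\BB(H)$. The following facts are standard \cite{Tak}. Algebras of type I are injective. Injectivity does not depend on the representation, and it passes to commutants, corners, direct sums and von Neumann subalgebras with a conditional expectation. If a projection $e\in\N$ has central support $1$, then $e\N e$ is injective if and only if $\N$ is, since their commutants are isomorphic. If $\N$ is properly infinite, it is spatially isomorphic to $\N\vt\BB(L)$ for every non-zero separable $L$. Finally, the commutation theorem gives
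\begin{equation}\label{intersection}
(\N\vt\BB(K))\cap(\BB(H)\vt\PP)=(\N'\vt\PP')'=\N\vt\PP .
\end{equation}

A $C^*$-algebra $\A$ is nuclear if and only if $\A^{**}$ is injective (\cite{Con}, \cite{CE}). Now $\A^{**}$ is a direct sum of central summands of algebras $\pi(\A)''$ with $\pi$ cyclic. Taking a countably infinite multiple of a suitable cyclic representation, we get the following.

\begin{proposition}\label{nonnuclear}
A non-nuclear $C^*$-algebra $\A$ has a representation $\pi$ on a Hilbert space $H$ such that $\pi(\A)'$ is properly infinite and not injective. If $\A$ is separable, $H$ can be taken separable.
\end{proposition}

Non-injectivity will enter through Haagerup's form of a criterion of Connes \cite[Lemma 2.2]{Ha3}.

\begin{theorem}\label{gap}
Let $\N\subseteq\BB(H)$ be a finite von Neumann algebra which is not injective. There are a non-zero central projection $e$ and unitaries $u_1,\dots,u_n\in\N e$ with $\|\sum_j u_j\otimes\overline{u_j}\|<n$. Equivalently, $n^{-1}\sum_j\Ad(u_j)$ has norm less than $1$ on $S_2(eH)$.
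\end{theorem}

Let $\UCP(\A,\B)$ denote the set of unital completely positive maps from $\A$ to $\B$. We take the following properties of the two distances from \cite{BS} and \cite{BM}.

\begin{theorem}\label{known}
Let $\B$ be a von Neumann algebra.
\begin{itemize}
\item[(a)] $\beta$ and $\gamma$ are metrics on $\UCP(\A,\B)$, with $\beta\le\sqrt2$ and $\gamma\le2$. To compute $\gamma$ it suffices to use von Neumann modules $\E$. For these, the adjointable operators form a von Neumann algebra $\mathbf B^a(\E)$.
\item[(b)] Neither distance increases when both maps are followed by the same unital completely positive map.
\item[(c)] If $\B$ is injective, then \eqref{formula} holds.
\item[(d)] For states, $\|\phi_1-\phi_2\|\le\gamma(\phi_1,\phi_2)\le2\|\phi_1-\phi_2\|^{1/2}$.
\end{itemize}
\end{theorem}

\section{Transversal matrix algebras}

Fix unitaries $w_1=1,w_2,\dots,w_{q^2}$ which form an orthonormal basis of $(M_q,\tr)$, for instance the Weyl matrices. Let $Q\subseteq\BB(H)$ be a unital copy of $M_q$, and regard the $w_j$ as elements of $Q$. Put
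\[
E_Q(T)=q^{-2}\sum_j w_jTw_j^* .
\]
If $H=\mathbb C^q\otimes H_0$ and $Q=M_q\otimes1$, then $E_Q(T)=1\otimes(\tr\otimes\mathrm{id})(T)$. So $E_Q$ is a conditional expectation onto $Q'$, and it acts on $S_2(H)$ as an orthogonal projection. Since $w_1=1$,
\begin{equation}\label{index}
T\le q^2E_Q(T)\qquad(T\ge0).
\end{equation}

\begin{definition}
Let $q\ge2$ and $0<\delta<1$. Let $Q_1,Q_2\subseteq\BB(H)$ be unital copies of $M_q$, and write $E_k=E_{Q_k}$. The pair $(Q_1,Q_2)$ is \emph{$\delta$-transversal of size $q$} if
\[
\|E_1E_2:S_2(H)\to S_2(H)\|<q^{-1+\delta}.
\]
\end{definition}

The exponent $-1$ is the one given by free copies of $M_q$ (Example \ref{free}). Our aim is to approach it in an arbitrary non-injective algebra. We first remove the finiteness assumption from Theorem \ref{gap}.

\begin{lemma}\label{corner}
Let $\N\subseteq\BB(H)$ be properly infinite and not injective. There are a non-zero projection $e\in\N$, a state $\varphi$ on $e\N e$ and unitaries $u_1,\dots,u_n$ in its centralizer such that $n^{-1}\sum_j\Ad(u_j)$ has norm less than $1$ on $S_2(eH)$.
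\end{lemma}

\begin{proof}
It suffices to prove this for $\N_1=\N\vt\BB(L^2(\mathbb R))$. Let $\N_0\subseteq\N_1$ be the crossed product of $\N$ by a modular group. By Takesaki's theorems \cite[Chapters X and XII]{Tak}, $\N_0$ is semifinite, $\N$ is the fixed point algebra of an action of $\mathbb R$ on $\N_0$, and $\N_0$ is the fixed point algebra of an action of $\mathbb R$ on $\N_1$. An invariant mean on $\mathbb R$ gives conditional expectations $\N_0\to\N$ and $E:\N_1\to\N_0$. The first shows that $\N_0$ is not injective.

Choose a finite projection $f\in\N_0$ with central support $1$. Theorem \ref{gap}, applied to $f\N_0f$, gives $e\le f$ and unitaries $u_j\in e\N_0e$ with the required bound. Take $\varphi=\tau\circ E$ on $e\N_1e$, where $\tau$ is a tracial state on $e\N_0e$.
\end{proof}

The next lemma is a non-explicit version of the operator amplification of \cite{JMRW}, which rests on the wide replacement product of \cite{BT}, \cite{TaS}. With a random generating set, as in \cite{AR}, their argument becomes short enough to give in full.

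\begin{lemma}\label{amplify}
Let $v_1,\dots,v_n$ be unitaries on a non-zero Hilbert space $L$ whose average $\Phi$ has norm less than $1$, and let $0<\alpha<1/2$. There are $q\ge2$ and products $t_1,\dots,t_q$ of the $v_j$, repetitions allowed, such that $\|q^{-1}\sum_j t_j\|<q^{-\alpha}$.
\end{lemma}

\begin{proof}
Choose $c>0$ with $\|\Phi\|\le n^{-c}$ and an integer $s\ge2$ with $(s-1)/(2s)>\alpha$. Put
\[
\mu=n^{-c},\qquad m=\lceil4\mu^{-2}\log(4n^s)\rceil .
\]
Replacing the $v_j$ by all their products of a fixed length makes $n$ as large as we wish without changing $c$. Since $\log\mu/\log m\to-1/2$ as $n\to\infty$, we may assume that
\begin{equation}\label{choice}
s^2\mu^{s-1}<m^{-s\alpha}.
\end{equation}

Index the $v_j$ by $\mathbb Z/n\mathbb Z$ and let $\Gamma=(\mathbb Z/n\mathbb Z)^s$. Pick $g_1,\dots,g_m\in\Gamma$ independently and uniformly. For a non-trivial character $\chi$, Hoeffding's inequality for the real and imaginary parts shows that $|m^{-1}\sum_j\chi(g_j)|>\mu$ with probability at most $4e^{-m\mu^2/4}\le n^{-s}$. There are $n^s-1$ such characters, so we can fix the $g_j$ in such a way that this happens for none of them.

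On $\ell^2(\Gamma;L)$ let $\Theta$ be the average of the translations by $g_1,\dots,g_m$, and let $J$ be the projection onto the constant functions. Then $\Theta=J+R$ with $\|R\|\le\mu$. For $1\le k\le s$ define a unitary $V_k$ by $(V_k\xi)(g)=v_{g(k)}\xi(g)$, where $g(k)$ is the $k$th coordinate of $g$. For $1\le a<b\le s$ we have
\begin{equation}\label{independent}
JV_a\Theta V_{a+1}\cdots\Theta V_{b-1}J=\Phi^{b-a}J .
\end{equation}
Indeed, replace each $\Theta$ by a single translation. The resulting operator acts on constant functions as the average over $g\in\Gamma$ of $v_{g(a)+c_a}\cdots v_{g(b-1)+c_{b-1}}$, for certain constants $c_k$. The coordinates of $g$ are independent, so this average is $\Phi^{b-a}$.

Now consider $\Pi=\Theta V_1\Theta V_2\cdots\Theta V_s$. Substitute $\Theta=J+R$, and group the terms according to the first position $a$ and the last position $b$ at which $J$ occurs. By \eqref{independent}, the sum of one group is
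\[
(RV_1\cdots RV_{a-1})\,\Phi^{b-a}J\,V_b\,(RV_{b+1}\cdots RV_s),
\]
which has norm at most $\mu^{s-1}$. There are $s(s+1)/2$ groups, and the single term without $J$ has norm at most $\mu^s$. Hence $\|\Pi\|\le s^2\mu^{s-1}$.

The compression of $\Pi^r$ to the constant functions is an average of $q=n^sm^{sr}$ products of the $v_j$. Its norm is at most $(s^2\mu^{s-1})^r$. By \eqref{choice} this is less than $q^{-\alpha}$ for large $r$.
\end{proof}

\begin{proposition}\label{pairs}
Let $\N$ and $\PP$ be properly infinite and not injective, and let $0<\delta<1$. There is $q\ge2$ such that each of $\N$ and $\PP$ has a non-zero corner with a state whose centralizer contains a $\delta$-transversal pair of size $q$.
\end{proposition}

\begin{proof}
Lemma \ref{corner} gives $e,\varphi,(u_j)$ for $\N\subseteq\BB(H)$ and $\tilde e,\tilde\varphi,(\tilde u_j)$ for $\PP\subseteq\BB(K)$. Repeating the two lists, we may assume that they have the same length. Apply Lemma \ref{amplify} with $\alpha=(1-\delta)/2$ to the unitaries $\Ad(u_j)\oplus\Ad(\tilde u_j)$ on $S_2(eH)\oplus S_2(\tilde eK)$. We obtain unitaries $t_1,\dots,t_q$ in the centralizer of $\varphi$ such that $\Phi=q^{-1}\sum_j\Ad(t_j)$ has norm less than $q^{-\alpha}$ on $S_2(eH)$. We also obtain such unitaries for $\tilde\varphi$, with the same $q$. The rest of the argument is the same for both algebras.

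The matrix
\[
W=q^{-1/2}\big[\exp(2\pi i\,jl/q)\,t_jt_l\big]_{j,l=1}^q\in M_q\otimes e\N e
\]
is unitary, being the Fourier matrix multiplied on both sides by $\mathrm{diag}(t_j)$. Let $Q_1=M_q\otimes1$ and $Q_2=WQ_1W^*$. Both lie in the centralizer of $\tr\otimes\varphi$. We have $E_2=\Ad(W)E_1\Ad(W^*)$, and for $T\in S_2(eH)$,
\[
E_1\big(W(1\otimes T)W^*\big)=1\otimes q^{-2}\sum_{j,l}t_jt_lTt_l^*t_j^*=1\otimes\Phi^2(T).
\]
Therefore $\|E_1E_2\|=\|E_1\Ad(W)E_1\|=\|\Phi^2\|<q^{-1+\delta}$. Finally, $M_q\otimes e\N e$ is spatially isomorphic to a corner of $\N$, because $\N$ is properly infinite.
\end{proof}

\section{A monogamy inequality}

Throughout this section $(Q_1,Q_2)$ is a $\delta$-transversal pair of size $q$ on $H$, and $\rho=q^{-1+\delta}$. We start by turning the norm bound into order inequalities, in the manner of the converse to the Schur test.

\begin{lemma}\label{green}
There are injective positive operators $h_1\in Q_1'$ and $h_2\in Q_2'$, each with an orthonormal basis of eigenvectors, such that
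\[
E_1(h_2)\le\rho h_1,\qquad E_2(h_1)\le\rho h_2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $H$ is separable. Choose an injective positive $h_0\in Q_1'\cap S_2(H)$ and put
\[
h_1=\sum_{j\ge0}\rho^{-2j}(E_1E_2E_1)^j(h_0),\qquad h_2=\rho^{-1}E_2(h_1).
\]
The series converges in $S_2(H)$, since $\|E_1E_2E_1\|<\rho^2$, and its terms are positive. We have $E_1(h_2)=\rho(h_1-h_0)\le\rho h_1$. As $h_1\ge h_0$, the operator $h_1$ is injective, and so is $h_2$ by \eqref{index}.

In general $H$ is a direct sum of separable subspaces reducing both $Q_1$ and $Q_2$. The pair remains $\delta$-transversal on each of them. On each summand multiply $h_1$ and $h_2$ by a common scalar to make them contractions, and take direct sums.
\end{proof}

The operator we want is $D=(\log h_1-\log h_2)/\log q$. The two logarithms are unbounded, so we define $D$ by analytic continuation of the cocycle $h_1^{-it}h_2^{it}$, as is usual in modular theory. Let $\Sigma=\{z:|\re z|\le1/2\}$. Call an operator valued function on $\Sigma$ \emph{admissible} if it is bounded, continuous in the weak operator topology, and analytic in the interior.

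\begin{lemma}\label{cocycle}
There are a self-adjoint $D\in\BB(H)$ with $\|D\|\le1+\delta$ and admissible functions $a_1,a_2:\Sigma\to\BB(H)$ such that, for $k=1,2$,
\begin{itemize}
\item[(a)] $a_k(z)$ is unitary when $\re z=0$;
\item[(b)] $E_k(a_k(z)a_k(z)^*)\le\rho$ when $\re z=1/2$;
\item[(c)] $a_k(0)=1$ and $a_k'(0)=(-1)^k(\log q)D$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $C=q^2\rho=q^{1+\delta}$. By \eqref{index} and Lemma \ref{green}, $h_2\le Ch_1$ and $h_1\le Ch_2$. Let $\xi$ and $\eta$ be unit vectors in the linear spans of the eigenvectors of $h_1$ and $h_2$ respectively. The function
\[
f(z)=\langle h_1^{-\bar z}\xi,h_2^{z}\eta\rangle
\]
is entire and bounded on $\Sigma$. If $\re z=0$, then $|f(z)|\le1$. If $\re z=1/2$, then $|f(z)|\le\|h_2^{1/2}h_1^{-\bar z}\xi\|\le C^{1/2}$. If $\re z=-1/2$, then $|f(z)|\le\|h_1^{1/2}h_2^z\eta\|\le C^{1/2}$. By the three lines theorem, the formula $\langle\xi,a_1(z)\eta\rangle=f(z)$ defines an admissible function with
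\begin{equation}\label{growth}
\|a_1(z)\|\le C^{|\re z|}.
\end{equation}
Define $a_2$ in the same way with $h_1$ and $h_2$ interchanged. Then $a_2(z)=a_1(-\bar z)^*$.

For real $t$ the operator $a_1(it)=h_1^{-it}h_2^{it}$ is unitary. Hence $D=-a_1'(0)/\log q$ is self-adjoint, and (a) and (c) follow. Expanding \eqref{growth} to first order, for real $z$ of either sign, gives $\|D\|\le1+\delta$.

Let $z=\frac12+it$. Then $h_1^{1/2}a_1(z)=h_1^{-it}h_2^z$. Since $E_1$ is a $Q_1'$-bimodule map,
\[
h_1^{1/2}E_1\big(a_1(z)a_1(z)^*\big)h_1^{1/2}=h_1^{-it}E_1(h_2)h_1^{it}\le\rho h_1 .
\]
The range of $h_1^{1/2}$ is dense, so (b) holds for $k=1$. The case $k=2$ is symmetric.
\end{proof}

\begin{lemma}\label{derivative}
Let $\Psi$ be an admissible function with values in the operators between two Hilbert spaces, and let $C>0$. Suppose that $\Psi(0)\Psi(0)^*=1$, that $\|\Psi(z)\|\le1$ for $\re z=0$, and that $\|\Psi(z)\|\le C$ for $\re z=1/2$. Then
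\[
\re\big(\Psi'(0)\Psi(0)^*\big)\le2\log C .
\]
\end{lemma}

\begin{proof}
The three lines theorem gives $\Psi(t)\Psi(t)^*\le C^{4t}$ for $0\le t\le1/2$, with equality at $t=0$. Compare the derivatives at $0$.
\end{proof}

Now let $(\tilde Q_1,\tilde Q_2)$ be a second $\delta$-transversal pair of the same size on a Hilbert space $K$, with $\tilde D$ and $\tilde a_k$ given by Lemma \ref{cocycle}. Identify $Q_k$ and $\tilde Q_k$ with $M_q$, and let
\[
F_k=q^{-1}\sum_jw_j\otimes w_j^*\in Q_k\otimes\tilde Q_k .
\]
This is the flip of $\mathbb C^q\otimes\mathbb C^q$, so it is a self-adjoint unitary.

The second inequality below is the key to the paper. It is a relative of the operator form of weak monotonicity of entropy found by Lin, Kim and Hsieh \cite{LKH}, which expresses that a system cannot be highly entangled with two others at once.

\begin{proposition}\label{monogamy}
We have
\begin{equation}\label{drift}
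E_1(D)\ge1-\delta,\qquad E_2(D)\le-1+\delta,
\end{equation}
and
\begin{equation}\label{sandwich}
F_2(D\otimes1)F_2-2\delta\ \le\ -1\otimes\tilde D\ \le\ F_1(D\otimes1)F_1+2\delta .
\end{equation}
\end{proposition}

\begin{proof}
Fix $k$, and regard the $w_j$ as elements of $Q_k$ or $\tilde Q_k$. The row
\[
\Psi(z)=q^{-1}\big[w_1a_k(z),\dots,w_{q^2}a_k(z)\big]
\]
satisfies $\Psi(z)\Psi(z)^*=E_k(a_k(z)a_k(z)^*)$. So Lemma \ref{derivative} applies with $C=\rho^{1/2}$, and gives $(-1)^k(\log q)E_k(D)\le\log\rho$. This is \eqref{drift}.

Next consider the admissible function
\[
\Psi(z)=\big(1\otimes\tilde a_k(\bar z)^*\big)F_k\big(a_k(z)\otimes1\big)
=q^{-1}\sum_jw_ja_k(z)\otimes\big(w_j\tilde a_k(\bar z)\big)^* .
\]
The first expression shows that $\Psi(z)$ is unitary for $\re z=0$. For $\re z=1/2$ we use the second expression and the inequality
\[
\Big\|\sum_j S_j\otimes T_j^*\Big\|\le\Big\|\sum_j S_jS_j^*\Big\|^{1/2}\Big\|\sum_j T_jT_j^*\Big\|^{1/2}.
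\]
With Lemma \ref{cocycle}(b) they give $\|\Psi(z)\|\le q^{-1}q^2\rho=q^\delta$. Since $\Psi(0)=F_k$, Lemma \ref{derivative} yields
\[
(-1)^k\big(1\otimes\tilde D+F_k(D\otimes1)F_k\big)\le2\delta .
\]
The cases $k=2$ and $k=1$ are the two halves of \eqref{sandwich}.
\end{proof}

\section{Separation by two states}

We can now prove the main theorem. The distance from $\N\vt\PP$ is detected by two states which nearly agree on that algebra.

\begin{theorem}\label{main}
Let $\N\subseteq\BB(H)$ and $\PP\subseteq\BB(K)$ be properly infinite von Neumann algebras, neither of them injective, and let $\eps>0$. There are self-adjoint contractions $X\in\N\vt\BB(K)$ and $Y\in\BB(H)\vt\PP$, and normal states $\omega_+,\omega_-$ on $\BB(H\otimes K)$, such that
\[
\|X-Y\|<\eps,\qquad\pm\omega_\pm(Y)>1-\eps,\qquad
\big\|(\omega_+-\omega_-)|_{\N\vt\PP}\big\|<\eps .
\]
In particular, $\dist(Y,\N\vt\PP)\ge1-2\eps$.
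\end{theorem}

\begin{proof}
Fix a large integer $m$ and put $\delta=m^{-2}$. It is enough to construct the operators and states for non-zero corners of $\N$ and $\PP$. One then extends the operators by zero and composes the states with the compression. So by Proposition \ref{pairs} we may assume that $\N$ and $\PP$ have states whose centralizers contain $\delta$-transversal pairs $(Q_1,Q_2)$ and $(\tilde Q_1,\tilde Q_2)$ of the same size. We use the notation of Section 4.

\textbf{The operators.} Let $U=F_2F_1\in\N\vt\PP$. For $j\in\mathbb Z$ put
\[
Y_j=U^jF_1(D\otimes1)F_1U^{-j},\qquad X_j=-U^j(1\otimes\tilde D)U^{-j}.
\]
Then $Y_j\in\BB(H)\vt\PP$ and $X_j\in\N\vt\BB(K)$ are self-adjoint, of norm at most $1+\delta$. Since $Y_1=F_2(D\otimes1)F_2$, conjugating \eqref{sandwich} by $U^j$ gives
\begin{equation}\label{chain}
Y_{j+1}-2\delta\le X_j\le Y_j+2\delta\qquad(j\in\mathbb Z).
\end{equation}
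Let $\bar X$ and $\bar Y$ be the averages of $X_j$ and $Y_j$ over $0\le j<m$. Averaging \eqref{chain}, we get
\[
m^{-1}(Y_m-Y_0)-2\delta\le\bar X-\bar Y\le2\delta .
\]
Hence $X=\bar X/(1+\delta)$ and $Y=\bar Y/(1+\delta)$ are self-adjoint contractions with $\|X-Y\|\le6/m$.

\textbf{The states.} Let $a_1,\dots,a_r$ lie in the centralizer of the given state on $\N$. Normal states are weak$^*$ dense in the state space. So $0$ is in the weak closure of the convex set
\[
\{(a_l\psi-\psi a_l)_{l\le r}:\psi\text{ a normal state on }\N\}\subseteq(\N_*)^r,
\]
and therefore in its norm closure. This is Day's convexity argument. It gives a sequence of normal states $\psi_n$ on $\N$ with $\|a\psi_n-\psi_na\|\to0$ for every $a$ in the algebra generated by $Q_1$ and $Q_2$. Choose $\tilde\psi_n$ on $\PP$ in the same way. Extend these states to normal states on $\BB(H)$ and $\BB(K)$, and put $\omega_n=\psi_n\otimes\tilde\psi_n$.

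Each power of $U$ is a finite sum of elementary tensors whose factors asymptotically commute with $\psi_n|_\N$ and $\tilde\psi_n|_\PP$. Consequently
\begin{equation}\label{invariant}
\lim_n\big\|(\omega_n\circ\Ad(U^j)-\omega_n)|_{\N\vt\PP}\big\|=0\qquad(j\in\mathbb Z).
\end{equation}
Moreover, the restriction of $\tilde\psi_n$ to $\tilde Q_k$ tends to $\tr$, and
\[
F_k(D\otimes1)F_k=q^{-2}\sum_{j,l}w_jDw_l^*\otimes w_j^*w_l .
\]
It follows that $\omega_n(F_k(D\otimes1)F_k)-\psi_n(E_k(D))\to0$. By \eqref{drift}, for large $n$,
\[
\omega_n(Y_0)\ge1-2\delta,\qquad\omega_n(Y_1)\le-1+2\delta .
\]
Now \eqref{chain} gives $Y_{j+1}\le Y_j+4\delta$. Therefore
\[
\omega_n(Y_j)\ge1-4/m\quad(-m<j\le0),\qquad
\omega_n(Y_j)\le-1+4/m\quad(1\le j\le m).
\]
Put $\omega_+=\omega_n\circ\Ad(U^{1-m})$ and $\omega_-=\omega_n\circ\Ad(U)$. Then $\pm\omega_\pm(\bar Y)\ge1-4/m$. Taking first $m$ and then $n$ large, and using \eqref{invariant}, we obtain the three inequalities.

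Finally, let $Z\in\N\vt\PP$ with $\|Y-Z\|\le1$. Then $\|Z\|\le2$, so
\[
2-2\eps<(\omega_+-\omega_-)(Y)\le2\|Y-Z\|+2\eps .\qedhere
\]
\end{proof}

\begin{corollary}\label{closed}
Let $\N\subseteq\BB(H)$ and $\PP\subseteq\BB(K)$ be properly infinite. The subspace $\N\vt\BB(K)+\BB(H)\vt\PP$ is norm closed if and only if $\N$ or $\PP$ is injective.
\end{corollary}

\begin{proof}
By \eqref{intersection} and the open mapping theorem, the sum is closed if and only if there is a constant $C$ with
\[
\dist(Y,\N\vt\PP)\le C\dist(Y,\N\vt\BB(K))\qquad(Y\in\BB(H)\vt\PP).
\]
Theorem \ref{main} rules this out when neither algebra is injective. Suppose that, say, $\PP$ is injective. Applying a conditional expectation $\BB(K)\to\PP$ to matrix entries gives a conditional expectation onto $\BB(H)\vt\PP$. It is an $(\N'\otimes1)$-bimodule map, so it carries $\N\vt\BB(K)$ into $\N\vt\PP$. Thus $C=1$ works.
\end{proof}

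\section{Relation to similarity problems}

We recall the notion of length from \cite{Pi2}.

\begin{definition}
A $C^*$-tensor product $\mathcal C$ of $\A$ and $\B$ has \emph{finite length} if there are $r\in\mathbb N$ and $C>0$ with the following property. For every $n$, each element of the open unit ball of $M_n(\mathcal C)$ is a norm limit of sums of two products $c_1c_2\cdots c_r$ of rectangular matrices, where each $c_j$ has all its entries in $\A\otimes1$ or all in $1\otimes\B$, and $\prod_j\|c_j\|\le C$.
\end{definition}

We pass from Theorem \ref{main} to homomorphisms by the usual triangular construction (compare \cite{Pi2}).

\begin{lemma}\label{outer}
Let $\pi:\A\to\BB(H)$ be a representation. Suppose that $\N=\pi(\A)'$ and $\PP\subseteq\BB(K)$ are properly infinite and not injective. Put
\[
\M=\BB(H)\vt\PP\vt\BB(\ell^2),\qquad\sigma=\pi\otimes1\otimes1 .
\]
For every $\eps>0$ there is a $\sigma$-derivation $\partial:\A\to\M$ with $\|\partial\|_{cb}\le\eps$ which is not implemented by any element of $\M$. The homomorphism
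\[
u=\begin{pmatrix}\sigma&\partial\\0&\sigma\end{pmatrix}:\A\to M_2(\M)
\]
has $\|u\|_{cb}\le1+\eps$. If $S$ is an invertible operator such that $Su(\cdot)S^{-1}$ is a $*$-homomorphism, then $S^*S\notin M_2(\M)$.
\end{lemma}

\begin{proof}
For $n\ge1$, Theorem \ref{main} gives $X_n\in\N\vt\BB(K)$ and $Y_n\in\BB(H)\vt\PP$ with $\|X_n-Y_n\|\le\eps/(2n)$ and $\dist(Y_n,\N\vt\PP)\ge1/2$. Put $T=\bigoplus_nn(Y_n-X_n)$ and
\[
\partial(a)=[T,\sigma(a)]=\bigoplus_nn[Y_n,\pi(a)\otimes1].
\]
The first expression gives $\|\partial\|_{cb}\le\eps$, and the second gives $\partial(a)\in\M$.

Suppose that $R\in\M$ implements $\partial$, and let $R_n$ be its $n$th diagonal entry. Then $nY_n-R_n$ commutes with $\pi(\A)\otimes1$, so it lies in $\N\vt\PP$ by \eqref{intersection}. This gives $n/2\le\|R\|$ for all $n$, which is impossible.

If $Su(\cdot)S^{-1}$ is a $*$-homomorphism, then $\Delta=S^*S$ satisfies $\Delta u(a)=u(a^*)^*\Delta$. The first row of this identity reads
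\[
\Delta_{11}\sigma(a)=\sigma(a)\Delta_{11},\qquad
\Delta_{11}\partial(a)+\Delta_{12}\sigma(a)=\sigma(a)\Delta_{12}.
\]
So $-\Delta_{11}^{-1}\Delta_{12}$ implements $\partial$, and hence $\Delta\notin M_2(\M)$.
\end{proof}

\begin{theorem}\label{similarity}
For $C^*$-algebras $\A$ and $\B$ the following are equivalent.
\begin{itemize}
\item[(i)] $\A$ or $\B$ is nuclear.
\item[(ii)] Whenever $u:\A\to\BB(L)$ and $v:\B\to\BB(L)$ are completely bounded homomorphisms with commuting ranges, there is an invertible $S$ such that both $Su(\cdot)S^{-1}$ and $Sv(\cdot)S^{-1}$ are $*$-homomorphisms.
\item[(iii)] $\A\otimes_{\max}\B$ has finite length.
\item[(iv)] $\A\otimes_{\min}\B$ has finite length.
\end{itemize}
If neither algebra is nuclear, then for every $\eps>0$ condition {\rm(ii)} fails for a pair in which $v$ is a $*$-homomorphism and $\|u\|_{cb}\le1+\eps$.
\end{theorem}

\begin{proof}
That (i) implies (ii) and (iii) is proved in \cite{Pi2}. Finite length passes to quotients, so (iii) implies (iv). Suppose that neither algebra is nuclear. Choose representations $\pi$ of $\A$ on $H$ and $\tilde\pi$ of $\B$ on $K$ as in Proposition \ref{nonnuclear}, and put $\N=\pi(\A)'$, $\PP=\tilde\pi(\B)'$.

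Take $u$ from Lemma \ref{outer}, and let $v$ be the direct sum of two copies of $1\otimes\tilde\pi\otimes1$. Then $v(\B)'=M_2(\M)$ contains $u(\A)$. If $Sv(\cdot)S^{-1}$ is a $*$-homomorphism, then $S^*S\in v(\B)'$, and so $Su(\cdot)S^{-1}$ is not a $*$-homomorphism. Thus (ii) fails in the stated form.

Suppose that (iv) holds with constants $r$ and $C$. Take $X,Y$ from Theorem \ref{main}, and consider the derivation $\partial(c)=[Y,(\pi\otimes\tilde\pi)(c)]$ on $\A\otimes_{\min}\B$. It vanishes on $1\otimes\B$. On $\A\otimes1$ it is implemented by $Y-X$, so there its completely bounded norm is at most $2\eps$. The Leibniz rule gives $\|\partial\|_{cb}\le4rC\eps$. On the other hand, Christensen's formula \cite{Chr} states that, on a $C^*$-algebra $\mathcal R$ of operators, $[Y,\cdot]$ has completely bounded norm $2\dist(Y,\mathcal R')$. Therefore
\[
\|\partial\|_{cb}=2\dist(Y,\N\vt\PP)\ge2-4\eps .
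\]
For small $\eps$ this is a contradiction.
\end{proof}

The next theorem concerns similarity inside a prescribed range algebra. In \cite{Pi2} the domain is fixed and the range varies, while in \cite{PR} the range is fixed and the domain varies. Here both are fixed. Finite ranges present no obstruction by \cite[Theorem 13.4]{PR}, so we consider properly infinite ones.

\begin{theorem}\label{inner}
Let $\A$ be a separable $C^*$-algebra and $\B$ a properly infinite von Neumann algebra. The following are equivalent.
\begin{itemize}
\item[(i)] $\A$ is nuclear or $\B$ is injective.
\item[(ii)] Every completely bounded homomorphism $\A\to\B$ is similar to a $*$-homomorphism by an invertible element of $\B$.
\item[(iii)] For every $*$-homomorphism $\sigma:\A\to\B$, every completely bounded $\sigma$-derivation $\A\to\B$ is implemented by an element of $\B$.
\end{itemize}
\end{theorem}

\begin{proof}
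Conditions (ii) and (iii) hold for nuclear $\A$ by \cite[Theorem 1 and the remark after its proof]{Pi2}, and for injective $\B$ by \cite[Theorem 13.4]{PR}. If (i) fails, apply Lemma \ref{outer} with $\PP=\B$ and with $\pi$ acting on a separable space. Then $\M\cong M_2(\M)\cong\B$, so (ii) and (iii) fail.
\end{proof}

\section{Comparison of the two metrics}

One half of \eqref{formula} needs no assumption on the range. In place of the constrained dilation used in \cite{BM}, we use the Cayley transform and Krein's self-adjoint extension of a symmetric contraction.

\begin{lemma}\label{upper}
For all $C^*$-algebras $\A,\B$ we have $\gamma\le\beta\sqrt{4-\beta^2}$ on $\UCP(\A,\B)$.
\end{lemma}

\begin{proof}
This is trivial if $\beta(\phi_1,\phi_2)=\sqrt2$. Otherwise choose $0<\theta<\pi/2$ with $\beta(\phi_1,\phi_2)<2\sin(\theta/2)$, and a common representation $(\E,\sigma,x_1,x_2)$ with $\|x_1-x_2\|<2\sin(\theta/2)$. Put $w=x_1+x_2$, $v=i(x_1-x_2)$ and $t=\tan(\theta/2)$. Then $\langle w,v\rangle$ is self-adjoint, and $\langle w,w\rangle=4-\langle v,v\rangle\ge4\cos^2(\theta/2)$. Let
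\[
e=w\langle w,w\rangle^{-1/2},\qquad f=t^{-1}v\langle w,w\rangle^{-1/2},\qquad a=\langle e,f\rangle .
\]
We have $\langle e,e\rangle=1$, $\|f\|<1$ and $a=a^*$. The vector $g=(f-ea)(1-a^2)^{-1/2}$ is orthogonal to $e$ and has norm at most $1$. Hence $R(b_1,b_2)=eb_1+gb_2$ defines an adjointable contraction $R:\B^2\to\E$. The operator
\[
S=tR\begin{pmatrix}a&(1-a^2)^{1/2}\\(1-a^2)^{1/2}&-a\end{pmatrix}R^*
\]
is self-adjoint, with $\|S\|\le t$ and $Se=tf$. So $Sw=v$, that is, $(1+iS)x_1=(1-iS)x_2$.

The unitary $V=(1-iS)^{-1}(1+iS)$ maps $x_1$ to $x_2$. Its spectrum lies in $\{e^{i\alpha}:|\alpha|\le\theta\}$, so $\|V-\cos\theta\|\le\sin\theta$. Therefore
\[
\gamma(\phi_1,\phi_2)\le\|\sigma-V^*\sigma(\cdot)V\|_{cb}\le2\sin\theta .
\]
Now let $2\sin(\theta/2)$ decrease to $\beta(\phi_1,\phi_2)$.
\end{proof}

From now on $\B$ is a von Neumann algebra. Fix a state $f$ on $\A$. Given finitely or countably many orthogonal non-zero projections $p_n\in\B$ and maps $\phi_n\in\UCP(\A,p_n\B p_n)$, write
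\[
\textstyle\bigoplus_n\phi_n=\sum_n\phi_n+f(\cdot)\big(1-\sum_np_n\big)\in\UCP(\A,\B).
\]

\begin{lemma}\label{sums}
We have $\beta(\bigoplus\phi_n,\bigoplus\psi_n)=\sup_n\beta(\phi_n,\psi_n)$, and the same holds for $\gamma$.
\end{lemma}

\begin{proof}
Adding a summand if necessary, assume that $\sum p_n=1$. Compression by $p_n$ and Theorem \ref{known}(b) give one inequality. For the other, choose a module $\E_n$ representing $\phi_n$ and $\psi_n$, for each $n$. The bounded families in $\prod\E_n$ form a Hilbert module over the von Neumann algebra $\prod p_n\B p_n$. In it, the distances between the vectors and between the left actions are the suprema of the corresponding distances in the $\E_n$. Now apply Theorem \ref{known}(b) to the inclusion $\prod p_n\B p_n\subseteq\B$.
\end{proof}

\begin{lemma}\label{compress}
Let $\M\subseteq\BB(L)$ be a von Neumann algebra, $\sigma:\A\to\M$ a $*$-homomorphism and $V\in\M$ a unitary. Let $\omega$ be a state on $\M$ and $e\in\M$ a projection with $\omega(e)=1$. The maps $\phi=e\sigma(\cdot)e$ and $\psi=eV^*\sigma(\cdot)Ve$ in $\UCP(\A,e\M e)$ satisfy
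\begin{gather*}
\gamma(\phi,\psi)\le2\dist(V,\sigma(\A)'),\\
2-2\sup_Z|\omega(ZV)|\le\beta(\phi,\psi)^2\le\|V-1\|^2,
\end{gather*}
where $Z$ runs over the unit ball of $\sigma(\A)'\cap\M$.
\end{lemma}

\begin{proof}
For the upper bounds use the module $\M e$, first with the actions $\sigma$, $V^*\sigma(\cdot)V$ and the vector $e$, then with the action $\sigma$ and the vectors $e$, $Ve$.

Let $(\E,x_1,x_2)$ be any common representation of $\phi$ and $\psi$. On the interior tensor product $\E\odot eL$, the algebra $\A$ acts through the first factor and $\M'$ through the second. The formulas
\[
S_1\sigma(a)\xi=ax_1\odot\xi,\qquad S_2\sigma(a)V\xi=ax_2\odot\xi\qquad(a\in\A,\ \xi\in eL)
\]
define isometries on subspaces of $L$ which reduce $\sigma(\A)$ and $\M'$. Extended by zero, they intertwine the actions of both algebras. So $Z=S_1^*S_2$ is a contraction in $\sigma(\A)'\cap\M$, and $\langle x_1,x_2\rangle=eZVe$. Hence
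\[
\|x_1-x_2\|^2\ge\omega(\langle x_1-x_2,x_1-x_2\rangle)=2-2\re\omega(ZV).\qedhere
\]
\end{proof}

For finite range algebras we shall need to take a vector state for $\omega$. For this we use the following theorem \cite[Corollary 1.3]{OA1}.

\begin{theorem}\label{hyper}
There is a universal constant $\kappa\ge1$ such that, for every von Neumann algebra $\mathcal R\subseteq\BB(L)$ and every $T\in\BB(L)$,
\[
\dist(T,\mathcal R)\le\kappa\sup\{\|(1-p)Tp\|:p\in\mathcal R'\text{ a projection}\}.
\]
\end{theorem}

\begin{proposition}\label{apart}
Let $\A$ be non-nuclear, let $\B$ be non-injective, and let $\eps>0$.
\begin{itemize}
\item[(a)] If $\B$ is properly infinite and $0<b\le\sqrt2$, there are $\phi,\psi\in\UCP(\A,\B)$ with $\gamma(\phi,\psi)<\eps$ and $b-\eps<\beta(\phi,\psi)\le b$.
\item[(b)] In general, there are $\phi,\psi\in\UCP(\A,\B)$ with $\gamma(\phi,\psi)<\eps$ and $\beta(\phi,\psi)\ge1/(2\kappa)$.
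\end{itemize}
\end{proposition}

\begin{proof}
Choose $\pi:\A\to\BB(H)$ as in Proposition \ref{nonnuclear}, and let $\B$ act in standard form on $G$. Put
\[
\N=\pi(\A)',\qquad\PP=\B\vt\BB(\ell^2),\qquad\M=\BB(H)\vt\PP,\qquad\sigma=\pi\otimes1 .
\]
Then $\sigma(\A)'\cap\M=\N\vt\PP$. Take $X,Y,\omega_\pm$ from Theorem \ref{main}, with a small $\eta>0$ in place of $\eps$. For $0<\theta\le\pi/2$ let $V=\exp(i\theta Y)\in\M$ and $\omega=(\omega_++\omega_-)/2$. Since $\exp(i\theta X)\in\sigma(\A)'$,
\begin{equation}\label{near}
\dist(V,\sigma(\A)')\le2\eta,\qquad\|V-1\|\le2\sin(\theta/2).
\end{equation}
For $-1\le t\le1$ we have $|e^{i\theta t}-e^{\pm i\theta}|^2\le5(1\mp t)$. By the Cauchy--Schwarz inequality, $|\omega_\pm(ZV)-e^{\pm i\theta}\omega_\pm(Z)|\le\sqrt{5\eta}$ for every contraction $Z$. Therefore
\begin{equation}\label{far}
|\omega(ZV)|\le\cos\theta+\eta+\sqrt{5\eta}\qquad(Z\in\N\vt\PP,\ \|Z\|\le1).
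\end{equation}

(a) Choose $\theta$ with $b=2\sin(\theta/2)$. As $\omega$ is normal, there is a projection $e_0\in\BB(H)$ with separable range such that $e=e_0\otimes1$ satisfies $\omega(e)=1$. Since $\B$ is properly infinite, $e\M e\cong\B$. By \eqref{near} and \eqref{far}, the maps of Lemma \ref{compress} satisfy
\[
\gamma(\phi,\psi)\le4\eta,\qquad b^2-2\eta-2\sqrt{5\eta}\le\beta(\phi,\psi)^2\le b^2 .
\]
It remains to take $\eta$ small.

(b) Take $\theta=\pi/2$. Let $Z\in\N\vt\PP$ with $\|V-Z\|\le1$. By \eqref{far},
\[
1=\omega(V^*V)\le\|V-Z\|+|\omega(Z^*V)|\le\|V-Z\|+2\eta+2\sqrt{5\eta}.
\]
So we can fix $\eta<\eps/4$ with $\dist(V,\N\vt\PP)>1/2$. Put $c=1/(2\kappa)$. Theorem \ref{hyper} gives a projection $p\in(\N\vt\PP)'$ and a unit vector $\zeta=p\zeta$ with $\|(1-p)V\zeta\|>c$. For every contraction $Z\in\N\vt\PP$,
\[
|\langle\zeta,ZV\zeta\rangle|=|\langle\zeta,ZpV\zeta\rangle|\le\sqrt{1-c^2}.
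\]
Apply Lemma \ref{compress} to the vector state of $\zeta$ and the projection $e\in\M$ onto $\overline{\M'\zeta}$. We get $\gamma(\phi,\psi)<\eps$ and $\beta(\phi,\psi)^2\ge2-2\sqrt{1-c^2}\ge c^2$.

It remains to identify the range. We have $\M'=1\otimes\B'\otimes1$. As $\B$ is in standard form, some $\xi\in G$ gives the same state on $\B'$ as $\zeta$. Let $p_0\in\B$ be the projection onto $\overline{\B'\xi}$. Then $e$ is equivalent in $\M$ to $e_1\otimes p_0\otimes e_2$, where $e_1$ and $e_2$ have rank one. So $e\M e\cong p_0\B p_0$, and Lemma \ref{sums} gives maps into $\B$ at the same distances.
\end{proof}

\begin{theorem}\label{topology}
Let $\A$ be a $C^*$-algebra and $\B$ a von Neumann algebra. The following are equivalent.
\begin{itemize}
\item[(i)] $\A$ is nuclear or $\B$ is injective.
\item[(ii)] $\beta\le\gamma\le2\beta$ on $\UCP(\A,\B)$.
\item[(iii)] $\beta$ and $\gamma$ define the same topology on $\UCP(\A,\B)$.
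\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). Lemma \ref{upper} gives $\gamma\le2\beta$. If $\B$ is injective, then $\beta\le\gamma$ by Theorem \ref{known}(c). Suppose that $\A$ is nuclear. By Haagerup's theorem \cite[Theorem 3.1]{Ha2}, $\A$ has a virtual diagonal in the weak$^*$ closed convex hull of $\{a\otimes a^*:\|a\|\le1\}$. Equivalently, there is a net of convex combinations $\sum_j\lambda_j\,a_j\otimes a_j^*$, with $\|a_j\|\le1$, along which
\[
\sum_j\lambda_ja_ja_j^*\to1,\qquad\sum_j\lambda_j(aa_j\otimes a_j^*-a_j\otimes a_j^*a)\to0\quad(a\in\A),
\]
in the norm of $\A$ and in the projective norm respectively.

Let $(\E,\sigma_1,\sigma_2,x)$ represent $\phi_1,\phi_2$ on a von Neumann module. Let $W\in\mathbf B^a(\E)$ be a weak$^*$ cluster point of the net $\sum_j\lambda_j\sigma_1(a_j)\sigma_2(a_j)^*$. Then $W$ is a contraction with $\sigma_1(a)W=W\sigma_2(a)$. Passing to the limit in
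\[
\sum_j\lambda_j\big(\sigma_1(a_j)-\sigma_2(a_j)\big)\big(\sigma_1(a_j)-\sigma_2(a_j)\big)^*\le\|\sigma_1-\sigma_2\|^2
\]
gives $2-W-W^*\le\|\sigma_1-\sigma_2\|^2$. In $\E\oplus\E$, with the action $\sigma_1\oplus\sigma_2$, the vectors
\[
x_1=x\oplus0,\qquad x_2=Wx\oplus(1-W^*W)^{1/2}x
\]
represent $\phi_1$ and $\phi_2$. Moreover $\|x_1-x_2\|^2=\|\langle x,(2-W-W^*)x\rangle\|\le\|\sigma_1-\sigma_2\|^2$. Hence $\beta\le\gamma$, which proves (ii). Clearly (ii) implies (iii).

Suppose that (i) fails. Let $z$ be the central projection complementary to the type I part of $\B$. Then $\B z$ is not injective. By repeated halving we find orthogonal projections $p_1,p_2,\dots$ with central support $z$. No corner $p_n\B p_n$ is injective. Proposition \ref{apart}(b) gives $\phi_n,\psi_n\in\UCP(\A,p_n\B p_n)$ with $\gamma(\phi_n,\psi_n)<1/n$ and $\beta(\phi_n,\psi_n)\ge1/(2\kappa)$. Put $\phi=\bigoplus\phi_n$, and let $\chi_n$ be obtained from $\phi$ by changing the $n$th summand to $\psi_n$. By Lemma \ref{sums}, $\chi_n\to\phi$ for $\gamma$ but not for $\beta$.
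\end{proof}

If the properly infinite summand of $\B$ is not injective, the $p_n$ can be chosen properly infinite. Then Proposition \ref{apart}(a) can be used in the last step, and Theorem \ref{hyper} is not needed. For properly infinite ranges we can say more: Lemma \ref{upper} is the only relation between the values of the two metrics.

\begin{theorem}\label{region}
Let $\A$ be non-nuclear, and let $\B$ be properly infinite and not injective. As $\phi\ne\psi$ run over $\UCP(\A,\B)$, the points $(\beta(\phi,\psi),\gamma(\phi,\psi))$ fill exactly the region
\[
\big\{(b,c):0<b\le\sqrt2,\ \ 0<c\le b\sqrt{4-b^2}\big\}.
\]
\end{theorem}

\begin{proof}
The points lie in the region by Theorem \ref{known}(a) and Lemma \ref{upper}. Conversely, fix $(b,c)$ in the region. Choose orthogonal projections $p_0,p_1,\dots$ in $\B$, each equivalent to $1$. For $n\ge1$, Proposition \ref{apart}(a) gives $\phi_n,\psi_n\in\UCP(\A,p_n\B p_n)$ with
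\[
\gamma(\phi_n,\psi_n)\le c,\qquad b-1/n<\beta(\phi_n,\psi_n)\le b .
\]

Since $\A\ne\mathbb C$, it has states $f_0,f_1$ with $\|f_0-f_1\|=2$. Put $f_t=(1-t)f_0+tf_1$. By Theorem \ref{known}(a) and (d), $\gamma(f_0,f_t)$ moves continuously from $0$ to $2$, so it equals $c$ for some $t$. Then $\beta(f_0,f_t)\le b$ by \eqref{formula}, because $s\sqrt{4-s^2}$ increases on $[0,\sqrt2]$. Let $\phi_0=f_0(\cdot)p_0$ and $\psi_0=f_t(\cdot)p_0$. By Theorem \ref{known}(b) their distances are those of $f_0$ and $f_t$. By Lemma \ref{sums}, the maps $\bigoplus_{n\ge0}\phi_n$ and $\bigoplus_{n\ge0}\psi_n$ have $\beta=b$ and $\gamma=c$.
\end{proof}

\section{Examples}

The first example explains the definition of transversality. The other two apply the theorems to algebras about which no freeness is assumed.

\begin{example}\label{free}
Let $\N=Q_1*Q_2$ be the tracial free product of two copies of $M_q$, acting on $H=L^2(\N)$. Identify $S_2(H)$ with $H\otimes\overline H$. Then
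\[
E_k-q^{-2}=q^{-2}\sum_{j\ge2}w_j\otimes\overline{w_j}\in Q_k\otimes\overline{Q_k}.
\]
Alternating products of these two operators have trace zero in $\N\vt\overline{\N}$. So $E_1$ and $E_2$ are free projections of trace $q^{-2}$, and $\|E_1E_2\|=2q^{-1}\sqrt{1-q^{-2}}$. The pair is therefore $\delta$-transversal as soon as $q^\delta\ge2$. Proposition \ref{pairs} says that this one feature of a free product is present, up to a small loss in the exponent, in every properly infinite non-injective algebra. The same pair also lies in the injective algebra $\BB(H)$. Thus the state in that proposition cannot be dispensed with.
\end{example}

\begin{example}
Let $G_1$ and $G_2$ be non-amenable discrete groups, possibly without non-abelian free subgroups. Their reduced $C^*$-algebras are not nuclear and their von Neumann algebras are not injective. So $\beta$ and $\gamma$ give different topologies on $\UCP(C_r^*(G_1),L(G_2))$. Also, Theorem \ref{similarity} gives a representation $(g_1,g_2)\mapsto u(g_1)v(g_2)$ of $G_1\times G_2$, bounded by $1+\eps$, which is not unitarizable although its restriction to each factor is. The existence of some non-unitarizable uniformly bounded representation is known from \cite{OA2}. The point here is the condition on the two restrictions.
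\end{example}

\begin{example}
Let $\A$ be a non-injective von Neumann algebra with separable predual, and let $\B$ be a non-injective factor of type $\mathrm{II}_\infty$ or $\mathrm{III}$. Apply Lemma \ref{outer} to a countably infinite multiple of the standard representation of $\A$, with $\PP=\B$. Since $\M\cong\B$, we get a normal embedding $\A\subseteq\B$ and a completely bounded derivation $\A\to\B$ which no element of $\B$ implements.
\end{example}

\begin{remark}
Two questions remain. Our proof avoids Pisier's notion of a liberal algebra, and does not show that every non-nuclear $C^*$-algebra is liberal. Also, for finite non-injective $\B$ we have only the lower bound $1/(2\kappa)$ of Proposition \ref{apart}(b), and we have not determined whether Theorem \ref{region} holds for every such range.
\end{remark}

\end{document}
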